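\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{nt}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\newcommand{\Det}{\mathcal{D}et}
\newcommand{\codd}{c_{\rm odd}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\title{The determinant cocycle and a Riemann--Roch theorem without denominators for circle fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
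Let $\pi:M\to B$ be a fibration in oriented circles. D.~V.~Osipov computed $12$ times the class in $H^3(B,\Z)$ of the determinant gerbe of a line bundle on $M$. He deduced this from a formula, valid up to an unknown coboundary, for the $12$th power of the determinant cocycle. We remove the number $12$ from both results. First we give an exact formula for the cocycle, including the coboundary. Then, for a complex vector bundle $E$ of any rank, we express every integral Chern class of $\pi_!E\in K^1(B)$ through the Chern classes of $E$, with no multiplier. In degree three this computes the class of the determinant gerbe itself. We also find, in every degree, the least multiplier for which the classical form of the Riemann--Roch theorem holds over $\Z$. For the determinant gerbe it is $2$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The determinant gerbe}

Let $\pi:M\to B$ be a fibration in oriented circles, with Euler class $\ve\in H^2(B)$ and Gysin map $\pi_*$. Cohomology has integer coefficients unless others are indicated. A complex vector bundle $E$ on $M$ has a determinant gerbe $\Det(E)$ on $B$. P.~Bressler, M.~Kapranov, B.~Tsygan and E.~Vasserot \cite{BKTV} proved that
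\begin{equation}\label{rational}
[\Det(E)]=\pi_*\ch_2(E)\qquad\text{in } H^3(B,\C).
\end{equation}
The introductions of \cite{BKTV,KV} also state this formula with only $2$ inverted. For a line bundle $L$, D.~V.~Osipov \cite[Theorem~11.1]{Os} obtained the integral equality
\begin{equation}\label{twelve}
12\,[\Det(L)]=6\,\pi_*\big(c_1(L)^2\big).
\end{equation}

These formulas leave an ambiguity in the torsion of $H^3(B)$. To remove it we make $M$ a principal $U(1)$-bundle and consider the circle fibrations $\pi_r:M/(\Z/r)\to B$. For a class $y$ of even degree on $M$ we put
$$
\theta_r(y)=\pi_{r*}N_r(y),
$$
where $N_r$ is the Evens norm for the covering $M\to M/(\Z/r)$. Then $r\,\theta_r(y)=\pi_*(y^r)$. In Theorem~\ref{th-gerbe} we prove that, for $E$ of any rank,
\begin{equation}\label{gerbe}
[\Det(E)]=\theta_2\big(c_1(E)\big)-\pi_*c_2(E)\qquad\text{in } H^3(B,\Z).
\end{equation}

\subsection{The Riemann--Roch theorem without denominators}

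Formula \eqref{gerbe} is one component of a formula in all degrees. The direct image $\pi_!E\in K^1(B)$ has Chern classes $c_{k-1/2}(\pi_!E)\in H^{2k-1}(B)$. The total Chern class of $E$ can be written uniquely as $\prod_{j\ge1}(1-w_j)$ with $w_j\in H^{2j}(M)$. Thus $w_1=-c_1$, $w_2=-c_2$, $w_3=c_1c_2-c_3$, and so on. Our main result, Theorem~\ref{th-main}, is the equality
\begin{equation}\label{main}
\sum_{k\ge1}c_{k-1/2}(\pi_!E)\;=\;-\sum_{j,r\ge1}\theta_r(w_j)\,\prod_{i=1}^{r-1}(1+i\ve)^{-j}
\end{equation}
in the integral cohomology of $B$.

In relative dimension zero, W.~Fulton and R.~MacPherson \cite{FM} expressed the Chern classes of direct images through norms and transfers, and we follow their idea. Mod $2$ classes analogous to $\theta_2$ occur in \cite{BO}. The total Chern class is known to be an infinite loop map \cite{BLLMM,CL}, so it commutes with the stable transfer of $\pi$. This shows abstractly that the left side of \eqref{main} is determined by $c(E)$; formula \eqref{main} computes it. Our proof does not use these results, although the Tate-cohomology description of $c(E)$ in \cite{CL} suggested the factors $1+i\ve$.

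Rationally, \eqref{main} says that $k\,c_{k-1/2}(\pi_!E)=(-1)^{k-1}\pi_*s_k(E)$, where $s_k$ is the $k$th power sum of the Chern roots. Integral versions of such formulas, with multipliers, were studied for projective morphisms in \cite{Pa} and for surface bundles in \cite{Ma}. For circle fibrations, Theorem~\ref{th-opt} shows that the least possible coefficient of $c_{k-1/2}$ is the denominator of the polynomial $1^{k-1}+\dots+x^{k-1}$. Its first values are $1,2,6,4,30,12,42$. In particular, the pair $(12,6)$ in \eqref{twelve} can be replaced by $(2,1)$. The class $[\Det(L)]$ itself need not lie in the image of $\pi_*$, so an operation such as $\theta_2$ cannot be avoided in \eqref{gerbe}.

\subsection{The determinant cocycle}

Let $\G$ be the semidirect product of the group of analytic maps $S^1\to\C^*$ and the group of orientation preserving analytic diffeomorphisms of $S^1$. Over the identity component $\G^0$, its determinant central extension is given by a Fredholm determinant $D(g_1,g_2)$. Equality \eqref{twelve} is deduced in \cite{Os} from Theorem~9.3 of that paper. On $\G^0$ that theorem says that
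\begin{equation}\label{tau}
D(g_1,g_2)^{12}=\big(\langle\Lambda,\Lambda\rangle^6\langle\Lambda,\Omega\rangle^{-6}\langle\Omega,\Omega\rangle\big)(g_1,g_2)\cdot\frac{\tau(g_1)\tau(g_2)}{\tau(g_1g_2)}
\end{equation}
for some function $\tau$. The cocycle in brackets is an explicit integral, recalled in Section~\ref{s-groupoid}. Remark~9.2 of \cite{Os} asks for $\tau$.

Theorem~\ref{th-cocycle} gives a formula for $D$ itself and answers this question. Theorem~\ref{th-whole} then describes the determinant extension of the whole group $\G$. For diffeomorphisms alone, related formulas for cocycles coming from the bosonic Fock space were found by Yu.~A.~Neretin \cite[\S~4.10]{Ne} and by A.~Alekseev, S.~Shatashvili and L.~Takhtajan \cite{AST}. We take from \cite{AST} the idea of correcting a cocycle by its value on the two factors of the conformal welding.

\subsection{Organization of the paper}

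In Section~\ref{s-cocycle} we compute the determinant cocycle. The later sections can be read independently of it.

In Section~\ref{s-norm} we construct the operations $\theta_r$ and an integral version of $\pi_*\circ\log$.

In Section~\ref{s-univ} we treat the universal line bundle and prove a splitting principle for circle fibrations.

In Section~\ref{s-RR} we prove the Riemann--Roch theorems.

\section{Conformal welding and the determinant cocycle}\label{s-cocycle}

\subsection{A cocycle on a groupoid}\label{s-groupoid}

Let $\Gamma\subset\C$ be a positively oriented analytic Jordan curve. The space of analytic functions on $\Gamma$ splits as $\h(\Gamma)=\h_-(\Gamma)\oplus\h_+(\Gamma)$. Functions in $\h_+(\Gamma)$ extend holomorphically to the interior. Functions in $\h_-(\Gamma)$ extend to the exterior and vanish at $\infty$. We omit $\Gamma$ when it is the unit circle $S^1$.

By an \emph{arrow} we mean an operator
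$$
g:\h(\Gamma')\to\h(\Gamma),\qquad gu=e^{a}\cdot(u\circ\varphi),
$$
where $a\in\h(\Gamma)$ and $\varphi=\varphi_g:\Gamma\to\Gamma'$ is an orientation preserving analytic diffeomorphism. Arrows form a groupoid, and $\G^0$ is the group of arrows from $\h$ to $\h$. Let $P$ be the projection of $\h$ onto $\h_+$. For $g\in\G^0$ we have the blocks
$$
g_{++}=Pg|_{\h_+},\qquad g_{-+}=Pg|_{\h_-},\qquad g_{+-}=(1-P)g|_{\h_+}.
$$
We use the following facts from \cite{Os}.
\begin{itemize}
\item[(O1)] The operator $g_{++}$ is invertible, and the blocks and $g_{++}^{-1}$ depend smoothly on $g$. The determinant extension has a smooth section $\sigma$ over $\G^0$, with smooth cocycle
$D(g,h)=\det\big(g_{++}h_{++}(gh)_{++}^{-1}\big)$ (Theorem~4.1, and Theorem~7.2 with its proof).
\item[(O2)] Every smooth homomorphism $\G^0\to\C^*$ is trivial (Theorem~7.3).
\item[(O3)] One can write $\varphi_g=f_+^{-1}\circ f_-$. Here $f_+$ and $f_-$ map the interior and the exterior of $S^1$ conformally onto the interior and the exterior of an analytic Jordan curve $\Gamma$, and $f_-(\infty)=\infty$ (conformal welding, Proposition~4.1).
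\end{itemize}

For any arrow the derivative $\varphi'$ has winding number zero. Put $b=\log\varphi'$ and $v(g)=(a,b)$, a pair of functions taken modulo constants. Then
\begin{equation}\label{v}
\varphi_{gh}=\varphi_h\circ\varphi_g,\qquad v(gh)=v(g)+v(h)\circ\varphi_g.
\end{equation}
Put $\omega(u_1,u_2)=\frac1{2\pi i}\oint u_1\,du_2$ and
\begin{gather*}
\{(a_1,b_1),(a_2,b_2)\}=\tfrac12\omega(a_1,a_2)-\tfrac12\omega(a_1,b_2)+\tfrac1{12}\omega(b_1,b_2),\\
C(g,h)=\{v(g),v(h)\circ\varphi_g\}.
\end{gather*}
Since $\omega$ is invariant under reparametrization, \eqref{v} gives the cocycle identity
$$
C(g_1,g_2)+C(g_1g_2,g_3)=C(g_1,g_2g_3)+C(g_2,g_3).
$$
On $\G^0$ the cocycle in brackets in \eqref{tau} is exactly $e^{12C}$.

Call an arrow \emph{positive} if $\varphi$ extends to a conformal map of the interiors and $a\in\h_+(\Gamma)$. Call it \emph{negative} if $\varphi$ extends to a conformal map of the exteriors fixing $\infty$ and $a\in\C+\h_-(\Gamma)$. Both kinds form subgroupoids, and $C$ vanishes on each of them by Cauchy's theorem.

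\begin{lemma}\label{l-factor}
Every arrow is a product $g=np$ with $n$ negative and $p$ positive. The number $S(g)=C(n,p)$ depends only on $g$. The cocycle
$$
\widehat C(g,h)=C(g,h)+S(g)+S(h)-S(gh)
$$
vanishes whenever $g$ is negative or $h$ is positive.
\end{lemma}
\begin{proof}
Composing with an exterior Riemann map on the left and an interior one on the right, we reduce the existence to $g\in\G^0$. Take $f_\pm$ and $\Gamma$ from (O3). For $u\in\h$ write
\begin{equation}\label{pm}
u\circ f_-^{-1}=u_-+u_+,\qquad u_\pm\in\h_\pm(\Gamma).
\end{equation}
Then $pu=e^{a_+}\cdot(u\circ f_+^{-1})$ and $nu=(e^{a_-}u)\circ f_-$ give the factorization.

Any other factorization is $(nq)(q^{-1}p)$ with $q$ both positive and negative. For such $q$ the map $\varphi_q$ is affine and $v(q)=0$. Hence $C(\cdot,q)=C(q,\cdot)=0$, and the cocycle identity gives $C(nq,q^{-1}p)=C(n,p)$.

If $n_1$ is negative, then
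$$
\widehat C(n_1,np)=C(n_1,np)+C(n,p)-C(n_1n,p)=C(n_1,n)=0.
$$
Similarly $\widehat C(np,p_1)=C(p,p_1)=0$ for positive $p_1$.
\end{proof}

For $g\in\G^0$ this factorization gives, in the notation \eqref{pm},
\begin{equation}\label{S}
S(g)=\frac1{24\pi i}\oint_\Gamma\big(6\,a_-\,da_+-6\,a_-\,db_++b_-\,db_+\big).
\end{equation}

\subsection{The exact formula}

\begin{Th}\label{th-cocycle}
For all $g,h\in\G^0$ we have
$$
D(g,h)=\exp\big(C(g,h)+S(g)+S(h)-S(gh)\big),
$$
where $S$ is given by \eqref{S}. In particular, \eqref{tau} holds with $\tau=e^{12S}$.
\end{Th}
\begin{proof}
\emph{Step 1.} Write $g=np$ and $p^{-1}u=e^A\cdot(u\circ f)$, normalized by $A(0)=f(0)=0$ and $f'(0)=1$. The operator $gp^{-1}=n$ maps $1$ into $\C+\h_-$ and $z$ into $\C z+\C+\h_-$. Hence $e^A$ spans $g_{++}^{-1}\C$, and $e^A,e^Af$ span $g_{++}^{-1}(\C+\C z)$. Together with the normalization and (O1), this shows that $A$ and $f$ vary smoothly in smooth families. So do $v(n)$ and $S(g)$.

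The cocycle $R=De^{-\widehat C}$ satisfies $R(g,1)=1$ and
$$
R(g,hh')=R(g,h)\,R(gh,h')\,R(h,h')^{-1}.
$$
Since $\G^0$ is connected, it suffices to prove that $\frac{d}{ds}\big|_0R(g,h_s)=0$ for every $g$ and every smooth path with $h_0=1$. Let $X=\mu+\rho\frac d{dz}$ be the derivative of the operator $h_s$ at $s=0$.

\emph{Step 2.} We differentiate $D$. From $(gh)_{++}=g_{++}h_{++}+g_{-+}h_{+-}$ we get
$$
\frac d{ds}\Big|_0\log D(g,h_s)=-\tr\big(g_{++}^{-1}g_{-+}X_{+-}\big)=-\tr\big((Q-P)X\big),
$$
where $Q=g_{++}^{-1}Pg$. This $Q$ is the projection onto $\h_+$ along $g^{-1}\h_-=p^{-1}\h_-(\Gamma)$, where $\Gamma=f(S^1)$. So it is conjugate by $p$ to the Cauchy projection on $\Gamma$. Therefore $(Q-P)u(z)=\frac1{2\pi i}\oint k(z,w)u(w)\,dw$, with the kernel
$$
k(z,w)=e^{A(z)-A(w)}\frac{f'(w)}{f(w)-f(z)}-\frac1{w-z},
$$
which is holomorphic near the closed bidisk. Put $\beta=\log f'$ and $\alpha=A-\beta/2$. Taylor's formula at $w$ gives
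\begin{gather*}
\frac{(z-w)\sqrt{f'(z)f'(w)}}{f(z)-f(w)}=1+\frac{(z-w)^2}{12}\Big(\beta''-\frac{\beta'^2}2\Big)+\dots,\\
k(z,w)=-\alpha'-(z-w)\Big(\frac{\alpha''+\alpha'^2}2+\frac{\beta''}{12}-\frac{\beta'^2}{24}\Big)+\dots.
\end{gather*}
We have $\tr((Q-P)X)=\tr(X(Q-P))=\frac1{2\pi i}\oint(\mu k+\rho\,\partial_zk)|_{w=z}\,dz$. Thus the derivative of $\log D(g,h_s)$ is
\begin{equation}\label{der}
\frac1{2\pi i}\oint\left[\mu\Big(A'-\frac{\beta'}2\Big)+\rho\Big(\frac{A''}2-\frac{\beta''}6\Big)+\rho\Big(\frac{A'^2}2-\frac{A'\beta'}2+\frac{\beta'^2}{12}\Big)\right]dz.
\end{equation}

\emph{Step 3.} We differentiate $\widehat C$. Put $\tilde h_s=ph_sp^{-1}$. By Lemma~\ref{l-factor} and the cocycle identity, $\widehat C(g,h_s)=\widehat C(p,h_s)$ and $\widehat C(\tilde h_s,p)=0$. Subtracting, we obtain
$$
\widehat C(g,h_s)=C(p,h_s)-C(\tilde h_s,p)+S(h_s)-S(\tilde h_s).
$$
If $gh_s=n_sp_s$ is the normalized factorization, then $\tilde h_s=(n^{-1}n_s)(p_sp^{-1})$. So
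$$
S(\tilde h_s)=\{v(n^{-1}n_s),\,v(\tilde h_s)-v(n^{-1}n_s)\}=O(s^2),
$$
since both arguments are $O(s)$. In the same way $S(h_s)=O(s^2)$.

Put $V=v(p^{-1})=(A,\beta)$ and $V_s=V\circ\varphi_{h_s}$. Pulling back to $S^1$ by $f$ and using \eqref{v}, we find
$$
C(p,h_s)=-\{V,v(h_s)\},\qquad C(\tilde h_s,p)=-\{v(h_s)+V_s-V,\,V_s\}.
$$
The derivative of $v(h_s)$ is $\dot v=(\mu,\rho')$. Hence the derivative of $\widehat C(g,h_s)$ equals $\{\dot v,V\}-\{V,\dot v\}+\{\rho V',V\}$. Here
$$
\{\dot v,V\}-\{V,\dot v\}=\omega(\mu,A)-\tfrac12\omega(\mu,\beta)+\tfrac12\omega(A,\rho')+\tfrac16\omega(\rho',\beta).
$$
After integration by parts this gives the first two terms of \eqref{der}, and $\{\rho V',V\}$ is the third.
\end{proof}

\subsection{The whole group}

We have $\G=\G^0\rtimes\Z$, where $\Z$ is generated by multiplication by $z$. For $g\in\G^0$ put $\eta=\log(\varphi/z)$ and
$$
\psi(g)=\frac1{2\pi i}\oint\Big(\eta-a+\frac12\log|\varphi'|\Big)\frac{dz}z-\frac12\,\omega(a,\eta)\quad\in\ \C/2\pi i\Z.
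$$

\begin{Th}\label{th-whole}
Let $\tilde z$ be any lift of $z$ to the determinant central extension of $\G$, and put $\tilde\sigma(g)=e^{-S(g)}\sigma(g)$. The multiplication in this extension is determined by
$$
\tilde\sigma(g)\tilde\sigma(h)=e^{C(g,h)}\tilde\sigma(gh),\qquad
\tilde z\,\tilde\sigma(g)\,\tilde z^{-1}=e^{\psi(g)}\tilde\sigma(zgz^{-1})\qquad(g,h\in\G^0).
$$
\end{Th}
\begin{proof}
The first formula is Theorem~\ref{th-cocycle}. Conjugation by $z$ replaces $a$ by $a-\eta$ and keeps $\varphi$. Choose the branch $b=\eta+\log|\varphi'|$, and choose the branches for a product $g_1g_2$ according to \eqref{v}. Put $I(u)=\frac1{2\pi i}\oint u\,dz/z$ and $J=\frac1{2\pi i}\oint a\,d\varphi/\varphi$. Then $2\psi=I(\eta+b-a)-J$.

Write $\partial\psi=\psi(g_1g_2)-\psi(g_1)-\psi(g_2)$, and similarly for other functions of $g$. The change of variable $\varphi_1$ gives
$$
\partial I(u)=\omega(\eta_1,u_2\circ\varphi_1)\quad(u=a,b,\eta),\qquad \partial J=\omega(a_1,\eta_2\circ\varphi_1).
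$$
Hence $\partial\psi=C(zg_1z^{-1},zg_2z^{-1})-C(g_1,g_2)$. So $\tilde\sigma(g)\mapsto e^{\psi(g)}\tilde\sigma(zgz^{-1})$ defines an automorphism of the extension of $\G^0$ that fixes $\C^*$. It differs from conjugation by $\tilde z$ by a smooth character of $\G^0$, which is trivial by (O2).
\end{proof}

\section{Norms and the Gysin map}\label{s-norm}

\subsection{Conventions}

From now on the base $B$ may be any paracompact space with the homotopy type of a CW complex, and $\pi:M\to B$ is a principal $U(1)$-bundle. A smooth fibration in oriented circles becomes such a bundle once we choose a fibrewise metric of length one. These metrics form a convex set of fibrewise $1$-forms, so the natural cohomology classes below do not depend on the choice.

Let $\lambda$ be the associated line bundle, so that $\ve=c_1(\lambda)$. The Gysin map is defined by $\delta y=U\cup\pi_*y$. Here $U$ is the Thom class, and $\delta$ is the coboundary of the pair formed by the disk bundle and $M$. The same formula in $K$-theory defines $\pi_!:K^0(M)\to K^1(B)$; we use the Thom class whose Euler class is $\lambda-1$.

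For $\xi\in K^1(B)\simeq\widetilde K^0(\Sigma B_+)$, let $c_{k-1/2}(\xi)\in H^{2k-1}(B)$ be the desuspension of $c_k(\xi)$. The common sign of these classes is fixed by $c_{1/2}(\pi_!E)=\pi_*c_1(E)$. Products vanish on a suspension. Therefore $\codd=\sum_{k\ge1}c_{k-1/2}$ is additive, and on $\Sigma B_+$ we have
\begin{equation}\label{susp}
c_k(\xi)=(-1)^{k-1}(k-1)!\,\ch_k(\xi)\qquad\text{in rational cohomology}.
\end{equation}
We will write
$$
(t)_r=t(t+\ve)\cdots(t+(r-1)\ve),\qquad (t)_0=1.
$$

\subsection{The operations \texorpdfstring{$\theta_r$}{theta}}

Put $M_r=M/(\Z/r)$. We factor $\pi$ into the covering $p_r:M\to M_r$ and the circle bundle $\pi_r:M_r\to B$, whose Euler class is $r\ve$.

We recall the norm \cite{Ev,FM}. Represent $y\in H^{2j}(M)$ by a cocycle. As the degree is even, the $r$th tensor power of this cocycle is invariant under cyclic permutations. It defines a class in the Borel cohomology $H^{2jr}_{\Z/r}(M^r)$, the external power of $y$, which depends only on $y$. Pull it back along the equivariant map
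\begin{equation}\label{orbit}
M\to M^r,\qquad x\mapsto(x,\zeta x,\dots,\zeta^{r-1}x),\qquad\zeta=e^{2\pi i/r}.
\end{equation}
The result is $N_r(y)\in H^{2jr}_{\Z/r}(M)=H^{2jr}(M_r)$. Rotations of $M$ are homotopic to the identity, so $p_r^*N_r(y)=y^r$.

\begin{defin}
For $y\in H^{2j}(M)$ put $\theta_r(y)=\pi_{r*}N_r(y)\in H^{2jr-1}(B)$.
\end{defin}

These operations commute with base change, and $\theta_1=\pi_*$. By a \emph{necklace} we mean a nonempty word in two letters which is not a power of a shorter word, taken up to cyclic rotation. We denote the length of a necklace $W$ by $|W|$, and the corresponding monomial in two commuting variables by $W(y,y')$.

\begin{lemma}\label{l-theta}
Let $y,y'\in H^{2j}(M)$ and $t\in H^2(B)$.
\begin{enumerate}
\item[(a)] $r\,\theta_r(y)=\pi_*(y^r)$, $\ r\ve\,\theta_r(y)=0$, and $\theta_r(-y)=(-1)^r\theta_r(y)$.
\item[(b)] $N_r(\pi^*t)=\pi_r^*(t)_r$.
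\item[(c)] $\theta_r(y+y')=\sum_{ms=r}\ \sum_{|W|=s}\theta_m\big(W(y,y')\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $m\mid r$, let $T_m^r$ be the additive transfer for the covering $M_m\to M_r$. By transitivity of Gysin maps, $\pi_{r*}T_m^r=\pi_{m*}$.

(a) The first equality follows from $T_1^rp_r^*=r$. The second follows from the Gysin sequence of $\pi_r$, and the third from the definition of $N_r$.

(b) The external power of the Thom class of a line bundle $L$ is the Thom class of $L^{\times r}$. Hence $N_r(c_1(L))=c_r(p_{r*}L)$. Take $L=\pi^*\kappa$ with $c_1(\kappa)=t$. Decomposing the regular representation of $\Z/r$ gives $p_{r*}L=\pi_r^*\bigoplus_{i=0}^{r-1}\kappa\otimes\lambda^i$, and (b) follows.

(c) Expand the cocycle $(y+y')^{\otimes r}$ into $2^r$ words. An orbit of words with stabilizer $\Z/m$ contains the $m$th power of a word $y_0\dots y_{s-1}$, where $s=r/m$. This word represents a necklace $W$, and we obtain a bijection between such orbits and necklaces of length $s$. The sum over the orbit is the transfer from $\Z/m$ to $\Z/r$ of the external $m$th power of $y_0\times\dots\times y_{s-1}$. Its pullback along \eqref{orbit} is
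$$
T_m^rN_m\Big(\prod_{i=0}^{s-1}(\zeta^i)^*y_i\Big)=T_m^rN_m\big(W(y,y')\big).
$$
It remains to sum over the orbits and apply $\pi_{r*}$.
\end{proof}

For example, $\theta_2(y+y')=\theta_2(y)+\theta_2(y')+\pi_*(yy')$.

\subsection{The logarithmic Gysin map}

For $y\in H^{2j}(M)$ with $j\ge1$ put
$$
\ell(y)=\sum_{r\ge1}\theta_r(y)\,(1)_r^{-j}\quad\in\ \prod_{k\ge j}H^{2k-1}(B).
$$
Here $(1)_r$ is invertible in $\Z[[\ve]]$, and only finitely many terms contribute in each degree. The next proof is modelled on the description of Witt vectors by necklaces \cite{MR}.

\begin{prop}\label{p-log}
The formula
$$
\Log_\pi\prod_{j\ge1}(1-w_j)=-\sum_{j\ge1}\ell(w_j),\qquad w_j\in H^{2j}(M),
$$
defines a homomorphism from the multiplicative group $1+\prod_{j\ge1}H^{2j}(M)$ to the additive group $\prod_{k\ge1}H^{2k-1}(B)$. It commutes with base change.
\end{prop}
\begin{proof}
The $w_j$ are determined by the product, by induction on $j$. So the map is well defined and natural. In $\Z[\ve]$ we have $(1)_{ms}\equiv(1)_m^s$ modulo $m\ve$, and $m\ve$ annihilates the values of $\theta_m$. Therefore Lemma~\ref{l-theta}(c) gives, for $y,y'\in H^{2j}(M)$,
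\begin{equation}\label{neck1}
\ell(y+y')=\sum_W\sum_{m\ge1}\theta_m\big(W(y,y')\big)\,(1)_m^{-j|W|}=\sum_W\ell\big(W(y,y')\big).
\end{equation}
We also have the classical identity
\begin{equation}\label{neck2}
1-y-y'=\prod_W\big(1-W(y,y')\big).
\end{equation}
It holds in $\Z[[y,y']]$, as one sees by taking logarithms and sorting words into orbits.

Consider formal integer combinations $Z=\sum n_y[y]$ of homogeneous classes of positive even degree, with finitely many terms in each degree. Put $\Pi(Z)=\prod(1-y)^{n_y}$ and $\ell(Z)=\sum n_y\ell(y)$. It is enough to show that $\Pi(Z)=1$ implies $\ell(Z)=0$.

Suppose that $\Pi(Z)=1$ and that $Z$ has no terms of degree less than $2j$. Then its terms of degree $2j$ satisfy $\sum n_yy=0$. So their sum is an integer combination of elements $[y+y']-[y]-[y']$. Subtract from $Z$ the same combination of the elements $[y+y']-\sum_W[W(y,y')]$. By \eqref{neck1} and \eqref{neck2} this changes neither $\ell(Z)$ nor $\Pi(Z)$, and it leaves only terms of degree greater than $2j$. By induction, $\ell(Z)$ vanishes in every degree.
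\end{proof}

By Lemma~\ref{l-theta}(a), the image of $\Log_\pi c$ in rational cohomology is $\pi_*\log c$.

\section{Universal circle fibrations}\label{s-univ}

\subsection{The universal line bundle}\label{s-line}

A principal $U(1)$-bundle $M\to B$ with a Hermitian line bundle on $M$ is a fibre bundle over $B$ with structure group $\operatorname{Map}(S^1,U(1))\rtimes U(1)$. Let $\mathcal K$ be the subgroup of operators $u(z)\mapsto\alpha z^mu(\zeta z)$, where $\alpha,\zeta\in U(1)$ and $m\in\Z$. Its inclusion is a homotopy equivalence. So there is a universal pair $(M,L)$ over $X=B\mathcal K$.

We have $\mathcal K=U(1)^2\rtimes\Z$, and the generator of $\Z$ acts by $(\alpha,\zeta)\mapsto(\alpha\zeta^{-1},\zeta)$. Hence $X$ is the mapping torus of a self-map $\phi$ of $F=BU(1)^2$. Over $F$ we have $L=\pi^*\kappa$, where $\kappa$ is the line bundle of the character $\alpha$. Put $x=c_1(\kappa)$. With a suitable orientation of the base circle,
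$$
H^*(F)=\Z[x,\ve],\qquad K^0(F)=\Z[[\kappa-1,\lambda-1]],\qquad \phi^*\kappa=\kappa\lambda,\qquad\phi^*\lambda=\lambda.
$$

Let $h$ be either ordinary cohomology or $K$-theory. Since $X/F=\Sigma F_+$, there is a suspension isomorphism $\Sigma:h^q(F)\to h^{q+1}(X,F)$. We choose it so that the coboundary of the pair $(X,F)$ is $\Sigma\Delta$, where $\Delta=\phi^*-1$. Let $\langle Q\rangle$ be the image of $\Sigma Q$ in $h^{q+1}(X)$. By exactness,
\begin{equation}\label{wang}
\langle Q\rangle=0\quad\Longleftrightarrow\quad Q\in\operatorname{Im}\Delta.
\end{equation}
In ordinary cohomology, $\Delta P=P(x+\ve,\ve)-P(x,\ve)$.

\begin{lemma}\label{l-wang}
Let $Y\to X$ be a principal $U(1)$-bundle with Euler class $\chi$ in the theory $h$. Let $y\in h^{\rm even}(Y)$, and suppose that over $F$ the class $y$ is the pullback of $P\in h^{\rm even}(F)$. Then the Gysin image of $y$ is $\langle Q\rangle$ for some $Q$ with $\chi Q=\Delta P$.
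\end{lemma}
\begin{proof}
Let $\mathbb D$ be the disk bundle and $\mathbb D_F$ its part over $F$. By the Mayer--Vietoris sequence, $y$ and $P$ are the restrictions of a class $\tilde y$ on $Y\cup\mathbb D_F$. By the relative Thom isomorphism, $\delta\tilde y=U\cup\Sigma Q$ in $h^*(\mathbb D,Y\cup\mathbb D_F)$ for some $Q$. Restriction to $(\mathbb D,Y)$ gives $\delta y=U\cup\langle Q\rangle$. Restriction to $(\mathbb D,\mathbb D_F)\simeq(X,F)$ gives $\Delta P=\chi Q$.
\end{proof}

In our applications $\chi$ is not a zero divisor on $F$, so this equation determines $Q$.

\begin{prop}\label{p-line}
For the universal line bundle,
\begin{equation}\label{line}
\pi_*\big(c_1(L)^k\big)=\big\langle\Delta(x^k)/\ve\big\rangle,\qquad c_{k-1/2}(\pi_!L)=\big\langle(-x)^{k-1}\big\rangle.
\end{equation}
For every line bundle $L$ on a circle fibration, $\codd(\pi_!L)=\Log_\pi(1+c_1(L))$.
\end{prop}
\begin{proof}
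The first formula is a case of Lemma~\ref{l-wang}. Since $\Delta\kappa=(\lambda-1)\kappa$, the same lemma gives $\pi_!L=\langle\kappa\rangle$. This is the pullback of the class $\Sigma\kappa$ on $\Sigma F_+$. The cohomology of $\Sigma F_+$ has no torsion, so \eqref{susp} gives the second formula up to a sign independent of $k$. The case $k=1$ shows that the sign is $+$.

It suffices to prove the last statement in the universal case. Put $t=-x$. By Lemma~\ref{l-theta}(b), the class $N_r(-c_1(L))$ restricts over $F$ to the pullback of $(t)_r$. We have
$$
\Delta(t)_r=(t-\ve)_r-(t)_r=-r\ve\,(t)_{r-1}.
$$
Lemma~\ref{l-wang} for $Y=M_r$ now gives $\theta_r(-c_1(L))=-\langle(t)_{r-1}\rangle$. Summing the identities
$$
\frac{(t)_{r-1}}{(1)_{r-1}}-\frac{(t)_r}{(1)_r}=(1-t)\,\frac{(t)_{r-1}}{(1)_r}
$$
in $\Z[[x,\ve]]$, we obtain
$$
\Log_\pi(1+c_1(L))=\Big\langle\sum_{r\ge1}\frac{(t)_{r-1}}{(1)_r}\Big\rangle=\Big\langle\frac1{1+x}\Big\rangle=\codd(\pi_!L).
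$$
\end{proof}

\subsection{The integral de Rham complex}\label{s-dR}

The usual splitting principle is not available here, because the flag bundle of $E$ lies over $M$ and is not obtained by a base change on $B$. We replace it by an injectivity statement for universal spaces, which rests on an algebraic lemma.

The de Rham complex of $\Z[y_1,\dots,y_n]$ is a direct sum over multidegrees $\alpha\in\Z_{\ge0}^n$. The summand of multidegree $\alpha$ consists of the forms $y^\alpha\gamma$, where $\gamma$ is in the exterior algebra on the $d\log y_i$ with $\alpha_i>0$. For $\alpha\ne0$ write $\alpha=r\beta$ with $r\ge1$ and $\beta$ primitive, and put $\hat\beta=\sum\beta_i\,d\log y_i$. Then
$$
d(y^\alpha\gamma)=r\,y^\alpha\,\hat\beta\wedge\gamma.
$$
Since $\hat\beta$ is part of a basis, multiplication by $\hat\beta$ has kernel equal to its image, both over $\Z$ and modulo any prime. In particular, the closed forms of multidegree $\alpha$ are exactly the forms $\frac1rd(y^\alpha\gamma)$.

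Let $\A$ and $\A'$ be the de Rham complexes of $\Z[c_1,\dots,c_n]$ and $\Z[x_1,\dots,x_n]$. We send $c_i$ to the $i$th elementary symmetric polynomial.

\begin{lemma}\label{l-dR}
The maps $\A\to\A'$ and $H^*(\A)\to H^*(\A')$ are injective.
\end{lemma}
\begin{proof}
Over every field the elementary symmetric polynomials are algebraically independent, and their Jacobian is, up to sign, the nonzero Vandermonde determinant. Hence $\A\to\A'$ is injective, and so is $\A/p\to\A'/p$ for every prime $p$.

Let $\mathcal C$ be the Cartier operator on closed forms modulo $p$. It commutes with homomorphisms of polynomial rings over $\mathbb F_p$, because it is induced by the inverse of the natural isomorphism from forms to de Rham cohomology given by $u\mapsto u^p$, $du\mapsto u^{p-1}du$; see \cite[Theorem~7.2]{Ka}. It sends $y^\alpha\gamma$ to $y^{\alpha/p}\gamma$ if $p$ divides $\alpha$. It kills the closed forms of all other multidegrees.

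We claim that a form $\bar\eta$ modulo $p$ is the reduction of a closed integral form if and only if $\bar\eta,\ \mathcal C\bar\eta,\ \mathcal C^2\bar\eta,\dots$ are successively defined and closed. This can be checked in each multidegree, and it is clear for $\alpha=0$. For $\bar\eta=y^\alpha\gamma$ with $\alpha=r\beta$, both conditions say that $\hat\beta\wedge\gamma=0$ modulo $p$. This proves the claim. By the claim and the injectivity modulo $p$, a form in $\A/p$ lifts to a closed form in $\A$ as soon as its image lifts to a closed form in $\A'$.

Apart from the constants, $H^*(\A)$ is a torsion group. If the map on cohomology has a nonzero kernel, this kernel contains a class $[\xi]$ of some prime order $p$. Write $p\xi=d\eta$ with $\eta\in\A$, and $\xi=d\zeta'$ with $\zeta'\in\A'$. The form $\eta-p\zeta'$ is closed in $\A'$. By the previous paragraph, $\eta-p\zeta$ is closed for some $\zeta\in\A$. Then $\xi=d\zeta$, a contradiction.
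\end{proof}

\subsection{The splitting principle}

Let $G$ be $U(n)$ or its maximal torus $T$, and let $\mathcal LBG$ be the free loop space of $BG$. Consider the circle bundle
$$
\pi:\ M_G=EU(1)\times\mathcal LBG\ \longrightarrow\ X_G=M_G/U(1).
$$
Evaluation of loops at $1$ gives a vector bundle of rank $n$ on $M_G$. For $G=T$ it is a sum of line bundles. Every pair $(M\to B,E)$ of rank $n$ is a pullback of the pair over $X_{U(n)}$. Indeed, a classifying map $f:M\to BU(n)$ gives the equivariant map $M\to\mathcal LBU(n)$ that sends $x$ to the loop $\zeta\mapsto f(\zeta x)$. We combine it with an equivariant map $M\to EU(1)$.

Put $d=\pi^*\pi_*$. Then $d^2=0$. Moreover $d$ is a derivation, because the pullback of $y$ under the action of $U(1)$ is $1\times y+\iota\times dy$, with $\iota$ a generator of $H^1(U(1))$. We have isomorphisms of differential algebras
$$
H^*(M_{U(n)})=\A,\qquad H^*(M_T)=\A'.
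$$
They follow from the Leray--Hirsch theorem for the fibration $G\to\mathcal LBG\to BG$, since the classes $dc_i$, respectively $dx_i$, restrict to exterior generators of $H^*(G)$.

\begin{Th}\label{th-split}
The map $H^*(X_{U(n)})\to H^*(X_T)$ is injective. Consequently, a characteristic class of pairs $(M\to B,E)$ with values in $H^*(B)$ is zero if it is additive in $E$ and vanishes on line bundles.
\end{Th}
\begin{proof}
\emph{Step 1.} We show that every closed form in $\A'$ lies in the image of $\pi^*$. By Section~\ref{s-dR}, it suffices to consider $\frac1rd\eta$, where $\eta$ is a product of forms $x_i^r$ and $x_i^{r-1}dx_i$. Since $\A'$ has no torsion, Lemma~\ref{l-theta}(a) gives $x_i^{r-1}dx_i=\pi^*\theta_r(x_i)$. Also $x_i^r=p_r^*N_r(x_i)$. Hence $\eta=p_r^*u$ for some $u$. Then $d\eta=\pi^*\pi_*p_r^*u=r\,\pi^*\pi_{r*}u$, as required.

\emph{Step 2.} By the Gysin sequence, multiplication by $\ve$ has kernel $\operatorname{Im}\pi_*$ and image $\operatorname{Ker}\pi^*$. On $X_T$ these subgroups intersect trivially. Indeed, if $\pi^*\pi_*\eta=0$, then $\eta\in\operatorname{Im}\pi^*$ by Step~1, so $\pi_*\eta=0$. It follows that a class on $X_T$ which is killed by a power of $\ve$ is killed by $\ve$.

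\emph{Step 3.} Suppose that a nonzero homogeneous class $u\in H^*(X_{U(n)})$ vanishes on $X_T$. Write $u=\ve^mu_0$ with $m$ maximal. Since $\A\to\A'$ is injective, $\pi^*u=0$, and so $m\ge1$. By Step~2 the image of $u_0$ on $X_T$ is killed by $\ve$, and hence has the form $\pi_*\eta'$. Thus the closed form $\pi^*u_0\in\A$ becomes exact in $\A'$. By Lemma~\ref{l-dR}, $\pi^*u_0=\pi^*\pi_*\eta$ for some $\eta\in\A$. Then $u_0=\pi_*\eta+\ve u_1$ for some $u_1$. Since $\ve\,\pi_*\eta=0$, we get $u=\ve^{m+1}u_1$, contrary to the choice of $m$.
\end{proof}

\begin{nt}\label{r-manifold}
The spaces $X$ and $X_G$ have CW models with finite skeleta. Each skeleton is homotopy equivalent to an open subset of a Euclidean space, over which the bundles can be made smooth. Thus, in any bounded range of degrees and of dimensions of $B$, the universal examples can be replaced by smooth manifolds.
\end{nt}

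\section{Circle fibrations and Riemann--Roch theorems}\label{s-RR}

\subsection{The formula without denominators}

\begin{Th}\label{th-main}
For every fibration in oriented circles $\pi:M\to B$ and every complex vector bundle $E$ on $M$,
$$
\codd(\pi_!E)=\Log_\pi c(E)\qquad\text{in }\prod_{k\ge1}H^{2k-1}(B,\Z).
$$
That is, formula \eqref{main} holds.
\end{Th}
\begin{proof}
Both sides commute with base change. The left side is additive in $E$, and so is the right side, by the Whitney formula and Proposition~\ref{p-log}. They agree on line bundles by Proposition~\ref{p-line}. Now apply Theorem~\ref{th-split}.
\end{proof}

With $c_i=c_i(E)$, the components of degrees $3$ and $5$ are
\begin{align}
c_{3/2}(\pi_!E)&=-\theta_2(c_1)+\pi_*c_2,\label{deg3}\\
c_{5/2}(\pi_!E)&=\theta_3(c_1)+\ve\,\theta_2(c_1)+\pi_*(c_3-c_1c_2).\nonumber
\end{align}

\begin{nt}
There is no such theorem for two-dimensional fibres. Let $B=S^3\cup_2e^4$, and let $\xi$ be the pullback of a generator of $\widetilde K^0(S^4)$, so that $c_2(\xi)\ne0$. On $M=B\times S^1\times S^1$, let $E$ be the product of $\xi$ and the Bott class of the torus. Then $E$ is pulled back from a generator of $\widetilde K^0(S^6)$, whose third Chern class is even, while $H^6(M)=\Z/2$. So $c(E)=1$, but the direct image of $E$ is $\xi$.
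\end{nt}

\subsection{The optimal multipliers}

Let $\Phi_k\in\mathbb Q[x]$ be the polynomial with $\Phi_k(x+1)-\Phi_k(x)=x^{k-1}$ and $\Phi_k(0)=0$. Its leading term is $x^k/k$. Let $q_k$ be the least common denominator of its coefficients. B.~C.~Kellner and J.~Sondow \cite{KS} proved that $q_k$ is $k$ times the product of the primes $p$ for which the base $p$ digits of $k$ have sum at least $p$.

\begin{Th}\label{th-opt}
Let $k\ge1$. For all $\pi$ and $E$ we have
$$
q_k\,c_{k-1/2}(\pi_!E)=(-1)^{k-1}\,\frac{q_k}{k}\,\pi_*s_k(E)\qquad\text{in }H^{2k-1}(B,\Z).
$$
There is a line bundle $L$ on a circle fibration of smooth manifolds such that $m\,c_{k-1/2}(\pi_!L)$ lies in the image of $\pi_*$ only when $q_k$ divides $m$.
\end{Th}
\begin{proof}
By Theorem~\ref{th-split}, it suffices to prove the equality for the universal line bundle. Write
$$
q_k\,\ve^k\,\Phi_k(x/\ve)=\frac{q_k}k\,x^k+\ve P,\qquad P\in\Z[x,\ve].
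$$
Applying $\Delta$ and dividing by $\ve$, we get
$$
q_k\,x^{k-1}=\frac{q_k}k\cdot\frac{\Delta(x^k)}\ve+\Delta P.
$$
The equality now follows from \eqref{wang} and \eqref{line}.

Suppose that $m\,c_{k-1/2}(\pi_!L)$ lies in the image of $\pi_*$ for the universal $L$. Then this class is killed by $\ve$. By \eqref{wang} and \eqref{line}, $m\ve x^{k-1}=\Delta Q$ for some $Q\in\Z[x,\ve]$. Setting $\ve=1$ gives $m\Phi_k(x)=Q(x,1)-Q(0,1)\in\Z[x]$, so $q_k$ divides $m$. By Remark~\ref{r-manifold} the base can be taken to be a manifold.
\end{proof}

\subsection{The class of the determinant gerbe}

Let $B$ be a smooth manifold. For a line bundle, $\Det(L)$ is the lifting gerbe of the determinant central extension of $\G$ \cite[\S~11.2]{Os}. For arbitrary rank, $\Det(E)$ is the determinantal gerbe of the polarized bundle of fibrewise sections of $E$ \cite{BKTV}. We need only two properties of these classes. They are compatible with smooth base change, and they satisfy \eqref{rational}. For the gerbe of \cite{Os} the second property follows from \eqref{twelve}. The sign in the identification of gerbes with classes in $H^3(B)$ is chosen so that these formulas hold as written.

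\begin{Th}\label{th-gerbe}
For every complex vector bundle $E$ on a fibration in oriented circles $\pi:M\to B$, we have in $H^3(B,\Z)$
$$
[\Det(E)]=\theta_2\big(c_1(E)\big)-\pi_*c_2(E)=-c_{3/2}(\pi_!E).
$$
In particular,
$$
2\,[\Det(E)]=\pi_*\big(c_1(E)^2-2c_2(E)\big).
$$
There is a line bundle $L$ for which no odd multiple of $[\Det(L)]$ lies in the image of $\pi_*$.
\end{Th}
\begin{proof}
By the Gysin sequence, $H^1(X_{U(n)})$ embeds in $H^1(M_{U(n)})=\Z\,dc_1$. So it is generated by $\pi_*c_1$, which is killed by $\ve$. Using the Gysin sequence again, we see that $H^3(X_{U(n)})$ embeds in $\A$ and therefore has no torsion.

The classes $[\Det(E)]$ and $\theta_2(c_1(E))-\pi_*c_2(E)$ have the same image in $H^3(B,\C)$, by \eqref{rational} and Lemma~\ref{l-theta}(a). Hence they are equal over the manifolds that approximate $X_{U(n)}$ as in Remark~\ref{r-manifold}. By base change they are equal for every $B$.

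The second equality is \eqref{deg3}. The remaining statements are the case $k=2$ of Theorem~\ref{th-opt}, since $q_2=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AST} A.~Alekseev, S.~Shatashvili, L.~Takhtajan, \emph{Berezin quantization, conformal welding and the Bott--Virasoro group}, Ann. Henri Poincar\'e 25 (2024), 35--64.

\bibitem{BO} M.~B\"okstedt, I.~Ottosen, \emph{Homotopy orbits of free loop spaces}, Fund. Math. 162 (1999), 251--275.

\bibitem{BLLMM} C.~P.~Boyer, H.~B.~Lawson, P.~Lima-Filho, B.~M.~Mann, M.-L.~Michelsohn, \emph{Algebraic cycles and infinite loop spaces}, Invent. Math. 113 (1993), 373--388.

\bibitem{BKTV} P.~Bressler, M.~Kapranov, B.~Tsygan, E.~Vasserot, \emph{Riemann--Roch for real varieties}, Progr. Math. 269, Birkh\"auser, 2009, 125--164.

\bibitem{CL} S.~Carmeli, K.~Luecke, \emph{Tate-valued characteristic classes}, arXiv:2503.12134.

\bibitem{Ev} L.~Evens, \emph{A generalization of the transfer map in the cohomology of groups}, Trans. Amer. Math. Soc. 108 (1963), 54--65.

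\bibitem{FM} W.~Fulton, R.~MacPherson, \emph{Characteristic classes of direct image bundles for covering maps}, Ann. of Math. 125 (1987), 1--92.

\bibitem{KV} M.~Kapranov, E.~Vasserot, \emph{Formal loops II: a local Riemann--Roch theorem for determinantal gerbes}, Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 113--133.

\bibitem{Ka} N.~M.~Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39 (1970), 175--232.

\bibitem{KS} B.~C.~Kellner, J.~Sondow, \emph{Power-sum denominators}, Amer. Math. Monthly 124 (2017), 695--709.

\bibitem{Ma} I.~Madsen, \emph{An integral Riemann--Roch theorem for surface bundles}, arXiv:0901.4240.

\bibitem{MR} N.~Metropolis, G.-C.~Rota, \emph{Witt vectors and the algebra of necklaces}, Adv. Math. 50 (1983), 95--125.

\bibitem{Ne} Yu.~A.~Neretin, \emph{Holomorphic continuations of representations of the group of diffeomorphisms of the circle}, Math. USSR-Sb. 67 (1990), 75--97.

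\bibitem{Os} D.~V.~Osipov, \emph{Analytic diffeomorphisms of the circle and topological Riemann--Roch theorem for circle fibrations}, arXiv:2503.10517.

\bibitem{Pa} G.~Pappas, \emph{Integral Grothendieck--Riemann--Roch theorem}, arXiv:math/0703305.

\end{thebibliography}
\end{document}
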